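\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Err}{\mathcal{R}}
\newcommand{\sbar}{\bar s}
\newcommand{\Tbar}{\bar T}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of Non-Uniqueness for the Unforced\\
Two-Dimensional Euler Equations\\ with Vorticity in $L^1\cap L^p$}
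\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In two recent papers, Coiculescu showed that the unforced planar Euler equations
have two renormalized weak solutions starting from an explicit radial, nonnegative
vorticity that belongs to every $L^q$ with $q<\infty$. The datum is a sum of nested
rings, and his proof is computer assisted. We give a short proof of the same theorem,
for the same rings and the same family of data, with no machine computation. In each
angular mode, the linearization at one ring is a rank-two perturbation of a
skew-adjoint operator, and this lets us find a simple dominant eigenvalue by hand.
The passage of the instability from ring to ring is an induction on two scalar
inequalities. It requires no estimate on any derivative of the perturbed vorticity.
\end{abstract}

\section{Introduction}

The vorticity $\omega$ of an ideal incompressible fluid in the plane, with no force
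acting on it, obeys
\begin{equation}
\label{eq:euler}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=K\ast\omega,\qquad \omega(0)=\omega_0,
\end{equation}
where $K(x)=x^\perp/(2\pi|x|^2)$ and $x^\perp=(-x_2,x_1)$.

Equation~\eqref{eq:euler} is globally well posed for smooth compactly supported data
(Wolibner \cite{Wolibner}; see \cite{MB}), and uniqueness persists as long as the
vorticity is bounded (Yudovich \cite{Yudovich}). For vorticity in $L^p$ with
$p<\infty$, Vishik \cite{Vishik} disproved uniqueness in the presence of a force; see
also \cite{ABCDGJK,CFMS}. Without a force, convex integration gave non-uniqueness
when only the initial vorticity is required to be in $L^p$ \cite{Mengual}, and on the
torus for some $p>1$ \cite{BCK}.

Several multiscale constructions have now settled the unforced problem for every
finite $p$. Choi \cite{Choi} and Hou, Qin, Song and Zhang \cite{HQSZ1} use cascades of
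four-vortex configurations, and the latter authors also treat arrays of neutral
vortices \cite{HQSZ2}. A preprint of Pappalettera and Sorella, which we know only
from the accounts in \cite{Choi,HQSZ1}, uses concentric unstable profiles with zero
total circulation. In all of these the datum changes sign. Coiculescu
\cite{PartI,PartII} obtained non-uniqueness from an explicit datum that is radial and
nonnegative. The purpose of this paper is to give a short proof of his theorem.

Its building block is the ring $\Phi$ of Definition~\ref{def:ring}, a smooth radial
function with $0\le\Phi<1$, supported in an annulus $\{a\le|y|\le1\}$. Given $A_1>0$,
$\mu>1$ and $\sbar\in(0,a/16]$, the datum is
\begin{equation}
\label{eq:datum}
\begin{gathered}
f=\sum_{k\ge1}A_k\Phi(\cdot/r_k),\qquad A_k=A_1\mu^{k-1},\\
r_1=1,\qquad r_{k+1}=s_kr_k,\qquad s_k=\sbar(2\mu)^{-k}.
\end{gathered}
\end{equation}
Let $X_q(T)=L^\infty(0,T;(L^1\cap L^q)(\R^2))$. We call a function \emph{symmetric}
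if it is invariant under the rotation by $2\pi/3$. Renormalized solutions and
equimeasurability are recalled in Section~\ref{sec:weak}.

\begin{theorem}[Coiculescu]
\label{thm:main}
Let $\Phi$ and $a$ be as in Definition~\ref{def:ring}. Let $\mu\in(1,\frac{17}{16}]$
be close enough to $1$, and let $\sbar\in(0,a/16]$ be small enough in terms of $\mu$.
Then, for every $A_1>0$, the datum $f$ is radial, nonnegative and unbounded, and it
belongs to $L^q(\R^2)$ for all $q\in[1,\infty)$. For all $T>0$ and
$q\in(4/3,\infty)$, the following are two distinct renormalized weak solutions of
Equation~\eqref{eq:euler} in $X_q(T)$ with $\omega_0=f$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the stationary solution $\omega(t)=f$;
\item a solution $\omega_\infty$, independent of $T$ and $q$, which belongs to
$C([0,\infty);L^p(\R^2))$ for all $p\in[1,\infty)$ and is symmetric and
equimeasurable with $f$ at each time $t\ge0$.
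\end{enumerate}
\end{theorem}

This contains Theorem~1.1 of \cite{PartI}, with $t_0=0$ and any $T_\star>0$ in the
notation used there. (It is noted in \cite{PartII} that $t_0=0$ can also be reached
by a translation in time.)

We need one fact about a single ring, namely its response to vorticity placed in its
hole. Identify $\R^2$ with $\C$, let $N=\{\frac a2\le|y|\le2\}$, and put
\[
P[g]=\int g(y)\,\bar y^3\dd y,\qquad
J[g]=\sup_{|x|\ge a/2}\Big|\int\frac{y^3g(y)}{1-y^3/x^3}\dd y\Big| .
\]
The second quantity is used only for real $g$ supported in the disk $B_{a/4}$.
Letting $x\to\infty$ shows that $|P[g]|\le J[g]$.

\begin{theorem}[Linear response of the ring]
\label{thm:linear}
There are $\lambda\in\C$, $c_*\in\C\setminus\{0\}$ and $C,\gamma>0$, depending only
on $\Phi$, with $\sigma:=\Re\lambda>\gamma$ and with the following property. Let the
functions $w,g$ and the vector field $F$ be real and smooth on $[0,T]\times\R^2$.
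Suppose that $w$ and $g$ are symmetric, that $w$ and $F$ are supported in $N$ and $g$
in $B_{a/4}$, and that
\begin{equation}
\label{eq:lin}
\partial_tw+(K\ast\Phi)\cdot\nabla w+\big(K\ast(w+g)\big)\cdot\nabla\Phi=-\divop F,
\qquad w(0)=0 .
\end{equation}
Then, for $t\in[0,T]$,
\begin{gather}
\label{eq:lin-upper}
\|K\ast w(t)\|_{L^2}\le C\int_0^te^{\sigma(t-t')}
\big(J[g(t')]+\|F(t')\|_{L^\infty}\big)\dd t',\\
\label{eq:lin-moment}
\begin{split}
\Big|P[w(t)]&-c_*\int_0^te^{\lambda(t-t')}P[g(t')]\dd t'\Big|\\
&\le C\int_0^t\big(e^{\gamma(t-t')}J[g(t')]
+e^{\sigma(t-t')}\|F(t')\|_{L^\infty}\big)\dd t' .
\end{split}
\end{gather}
\end{theorem}

The nonlinear argument runs as follows. Keep $n$ rings of $f$ and put a weak
non-radial blob inside the last one. Let $P_k(t)$ and $J_k(t)$ be the values of $P$
and $J$ on everything inside ring $k$, rescaled to that ring, for as long as the
first $k$ rings remain nearly circular. Put
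\[
z_k=A_k\int e^{-\lambda A_kt}P_k(t)\dd t,\qquad Z_k=A_k\int e^{-\sigma A_kt}J_k(t)\dd t .
\]
By Theorem~\ref{thm:linear}, $z_k$ is the amplitude with which the instability of
ring $k$ is excited, and $Z_k$ bounds everything that is excited. We prove, by
induction from $k=n$ down to $k=1$, that
\[
|z_k|\ge\frac{\sigma}{2|\lambda|}Z_k,\qquad Z_k\ge e^{-\sigma A_kT_k},
\]
with explicit times $T_k$ that are independent of $n$ and tend to $0$. The induction
closes because of a near resonance. While ring $k$ is in the linear regime, its
moment is close to a multiple of $e^{\lambda A_kt}$, and integration against
$e^{-\lambda A_{k-1}t}$ gains a factor of order $1/(\mu-1)$. This outweighs whatever
the ring does afterwards.

The datum and the mechanism are due to Coiculescu. In particular, we take from
\cite{PartI,PartII} the outward relay between rings of nearly equal amplitude, the
description of each step by a Laplace transform of the third moment, the polynomial
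bound on the moments of rings that have left the linear regime, and the final limit.
The weighted norm and the number $\kappa_\ell$ of Section~\ref{sec:modes} come from
the a priori eigenvalue bound in Section~4.3 of \cite{PartI}.

There are two simplifications. On the linear side, \cite{PartI,PartII} build an Evans
function and semigroups on Sobolev spaces for a ring with a central point vortex, and
count zeros with interval arithmetic. Here the point vortex is part of the error
term $F$. We observe that any eigenvalue with growth rate above $\kappa_3/2$ is
automatically simple and dominant, and we produce one by hand. On the nonlinear side,
\cite{PartII} has separate estimates for quiet, active and seeded rings, a schedule
of handoffs, and a joint bootstrap over all rings and times (see Section~1.3 there).
We replace these by one integral inequality for the radial displacement of particles
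(Lemma~\ref{lem:upper}) and the induction above. For the two classical facts in
Section~\ref{sec:weak}, versions of which are reproved in \cite{PartI,PartII}, we
refer to the literature. No result of \cite{PartI,PartII} is used.

Some of our tools have older sources. The instability of an annular patch through the
interaction of its two edges is classical \cite{MT}, and smooth unstable vortices are
obtained from piecewise constant ones in \cite{CFMS}. The dominance argument is an
instance of Ky Fan's inequality for real parts of eigenvalues \cite{Fan}. Combining a
linear estimate for the velocity with a transport estimate for the vorticity, so as
not to lose derivatives, is in the spirit of \cite{BGS,Lin}.

\section{Preliminaries}

\subsection{Conventions}

We write $B_R$ for the disk of radius $R$ about the origin, $\|\cdot\|_p$ for the norm
of $L^p(\R^2)$, and $u_\pm=\max\{\pm u,0\}$. In polar coordinates $x=re^{i\theta}$, the
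angular modes of $g$ are
$g_\ell(r)=\frac1{2\pi}\int_0^{2\pi}g(re^{i\theta})e^{-i\ell\theta}\dd\theta$. Radial
functions are also regarded as functions of $r$. Inner products are linear in the
first argument. The letter $C$ stands for positive constants that depend only on
$\Phi$.

\subsection{The Biot-Savart Law}

Put $R[g](x)=x\cdot(K\ast g)(x)$. With the stream function
$\psi=\frac1{2\pi}\log|\cdot|\ast g$ we have $K\ast g=\nabla^\perp\psi$ and
$R[g]=-\partial_\theta\psi$. The Fourier series of $\log|x-y|$ in the angle gives the
standard formulas
\begin{gather}
\label{eq:radial}
K\ast g(x)=\frac{x^\perp}{2\pi|x|^2}\int_{B_{|x|}}g\qquad\text{for radial }g,\\
\label{eq:modes}
R[g]_0=0,\qquad
R[g]_\ell(r)=\frac i2\int_0^\infty\Big(\frac{\min(r,r')}{\max(r,r')}\Big)^{\ell}
g_\ell(r')\,r'\dd r'\quad(\ell\ge1).
\end{gather}

\begin{lemma}
\label{lem:BS}
Let $g\in C_c^\infty(\R^2)$ be real.
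\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|K\ast g\|_\infty\le C\|g\|_1^{1/2}\|g\|_\infty^{1/2}$.
\item If $\int g=0$, then $\|K\ast g\|_2$ is the supremum of $\int g\varphi$ over real
$\varphi\in C_c^\infty$ with $\|\nabla\varphi\|_2\le1$. Moreover
$\|K\ast g\|_\infty\le\delta\|g\|_\infty+\delta^{-1}\|K\ast g\|_2$ for all $\delta>0$.
\item If $g$ is symmetric and $x\notin\supp g$, then
\[
\overline{K\ast g(x)}=\frac1{2\pi i}\int\frac{x^2g(y)}{x^3-y^3}\dd y .
\]
If also $\supp g\subset B_{a/4}$, then $|R[g]|\le CJ[g]$ on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\int_{B_\delta}|K|=\delta$, we have
$|K\ast g|\le\delta\|g\|_\infty+\|g\|_1/(2\pi\delta)$. Optimize in $\delta$.

(b) We have $\int g\varphi=-\int\nabla\psi\cdot\nabla\varphi$. As $\psi=O(|x|^{-1})$
and $\nabla\psi=O(|x|^{-2})$, the supremum $\|\nabla\psi\|_2$ is approached by
multiples of cutoffs of $\psi$. Next let $\rho=\mathbf 1_{B_\delta}/(\pi\delta^2)$.
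Then $\|\rho\|_2\le\delta^{-1}$, and $|K-K\ast\rho|\le|K|\mathbf 1_{B_\delta}$ by
Equation~\eqref{eq:radial}. Write $K\ast g=(K-K\ast\rho)\ast g+\rho\ast(K\ast g)$.

(c) We have $\overline{K(x-y)}=1/(2\pi i(x-y))$, and the average of $1/(x-y)$ over
the three rotations of $y$ is $x^2/(x^3-y^3)$. This gives the formula. Since $\int g$
is real, it follows that
$R[g](x)=\Re\big(x\,\overline{K\ast g(x)}\big)
=\frac1{2\pi}\Im\int\frac{y^3g(y)}{x^3-y^3}\dd y$.
\end{proof}

\subsection{Weak Solutions}
\label{sec:weak}

\begin{definition}
Let $q\in(4/3,\infty)$. A function $\omega\in X_q(T)$ is a \emph{renormalized weak
solution} with datum $\omega_0$ if, with $v=K\ast\omega$,
\begin{equation}
\label{eq:renorm}
\int_0^T\!\!\int\Upsilon(\omega)(\partial_t\varphi+v\cdot\nabla\varphi)\dd x\dd t
+\int\Upsilon(\omega_0)\varphi(0,\cdot)\dd x=0
\end{equation}
for all $\varphi\in C_c^\infty((-\infty,T)\times\R^2)$ and all $\Upsilon\in C^1(\R)$
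with bounded derivative and $\Upsilon(0)=0$. The choice $\Upsilon(s)=s$ is the weak
form of the equation. Two functions $g,h$ are \emph{equimeasurable} if
$|\{\pm g>s\}|=|\{\pm h>s\}|$ for all $s>0$.
\end{definition}

We use two classical results.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item (\cite{Wolibner}; see \cite{MB}.) For $\omega_0\in C_c^\infty(\R^2)$,
Equation~\eqref{eq:euler} has a unique global smooth solution with compact support
in $x$. It is $\omega_0$ transported by the smooth area-preserving flow of $v$. By
uniqueness, it is symmetric if $\omega_0$ is.
\item (DiPerna and Lions \cite{DL}, Theorem~II.2 and its corollaries.) Let $v$ be a
bounded divergence-free field with $\nabla v\in L^\infty(0,T;L^2)$, and let
$\omega_0\in L^2$. If $\omega\in L^\infty(0,T;L^2)$ satisfies
Equation~\eqref{eq:renorm} for $\Upsilon(s)=s$, then $\omega\in C([0,T];L^2)$, and
Equation~\eqref{eq:renorm} holds for every $\Upsilon$ as above.
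\end{enumerate}

\section{Compactness}

\begin{proposition}
\label{prop:compact}
Let $f^{(n)}\in C_c^\infty(B_2)$ be symmetric, and let $f^{(n)}\to f$ in $L^p$ for all
$p\in[1,\infty)$. Let $\omega^{(n)}$ be the smooth solution with datum $f^{(n)}$. Then
there is a function $\omega_\infty$, with the properties listed in
Theorem~\ref{thm:main}\textup{(ii)}, that is a renormalized weak solution with datum
$f$ in every $X_q(T)$, $4/3<q<\infty$. Along a subsequence,
$\int\omega^{(n)}(t)\varphi\to\int\omega_\infty(t)\varphi$ locally uniformly in
$t\ge0$, for every $\varphi\in L^2$.
\end{proposition}

\begin{proof}
The $L^p$ norms of $\omega^{(n)}$ are conserved. Since $K\in L^{3/2}+L^\infty$, the
velocities $v^{(n)}$ are bounded by a constant $V$, and so
$\supp\omega^{(n)}(t)\subset B_{2+Vt}$. For $\varphi\in C_c^\infty$ the functions
$t\mapsto\int\omega^{(n)}(t)\varphi$ are uniformly Lipschitz. The Arzel\`a-Ascoli
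theorem, a diagonal argument and density give the stated convergence. For each $t$,
it holds weakly in every $L^p$, $1<p<\infty$. The limit inherits the symmetry, the
support and the $L^p$ bounds.

Since $K(x-\cdot)\in L^{3/2}_{\rm loc}$, the fields $v^{(n)}$ converge pointwise and
boundedly to $v=K\ast\omega_\infty$, hence in $L^2_{\rm loc}$ in space and time. So
the weak form of the equation passes to the limit. Since
$\|\nabla v(t)\|_2=\|\omega_\infty(t)\|_2$, (C2) shows that $\omega_\infty$ is
renormalized and continuous in $L^2$. The support and the $L^p$ bounds then give
continuity in every $L^p$, $1\le p<\infty$. Test functions that are independent of
$x$ near the support show that $\int\Upsilon(\omega_\infty(t))=\int\Upsilon(f)$ for
all $t$. Letting $\Upsilon$ increase to the indicator of $(s,\infty)$ or of
$(-\infty,-s)$ gives equimeasurability.
\end{proof}

\section{The Ring and Its Linearization}

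\subsection{The Ring}

\begin{definition}
\label{def:ring}
Fix numbers with
\[
\begin{gathered}
|a_0-\log\tfrac23|\le10^{-6},\qquad 0<d\le0.0201,\\
a_0-1\le\xi_L<\xi_a\le a_0-\tfrac15,\qquad \tfrac15\le\xi_b<\xi_R\le1 .
\end{gathered}
\]
Let $\chi$ be any smooth function that vanishes outside $[\xi_L,\xi_R]$, equals $1$
on $[\xi_a,\xi_b]$, and is monotone on each of the two remaining intervals. With
$H(x)=(1+e^{-2x})^{-1}$, put
\[
\varpi(\xi)=\chi(\xi)H\Big(\frac{\xi-a_0}d\Big)H\Big(-\frac\xi d\Big),\qquad
\Phi(y)=\varpi(\xi_R+\log|y|),\qquad a=e^{\xi_L-\xi_R}.
\]
\end{definition}

The ring of Definition~4.1 in \cite{PartI} is of this form. Its parameters are dyadic
rationals with $a_0=-0.4054651\ldots$, $d=0.0200000\ldots$, $\xi_L\approx-1.005$,
$\xi_a\approx-0.905$, $\xi_b=0.5$ and $\xi_R\approx0.6$, while
$\log\frac23=-0.4054651\ldots$\,.

The function $\log H$ is concave, so the product of the two factors $H$ is
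log-concave, and it is even about $a_0/2$. Hence $\varpi$ is nondecreasing to the
left of $a_0/2$ and nonincreasing to the right. With $m=\varpi(a_0/2)$ we can
therefore write
\[
m^{-1}\varpi'(\xi)\dd\xi=\alpha_1-\alpha_2,
\]
where $\alpha_1$ and $\alpha_2$ are probability measures on $\{\xi<a_0/2\}$ and
$\{\xi>a_0/2\}$. We call them the inner and the outer edge. Let $X_1,X_2$ be random
variables such that $a_0+X_1$ has law $\alpha_1$ and $X_2$ has law $\alpha_2$. Note
that $|X_1|,|X_2|\le1$. The next lemma says that the edges are thin.

\begin{lemma}
\label{lem:edges}
Each $U\in\{\pm X_1,\pm X_2\}$ satisfies
\[
\begin{gathered}
|\Ex U|\le10^{-6},\qquad \Ex\,U^2e^{6|U|}\le4.93\cdot10^{-4},\qquad
\Ex\,U^4e^{6|U|}\le6.9\cdot10^{-7},\\
1-10^{-5}\le\Ex e^{2U}\le1.001,\qquad 1-10^{-5}\le\Ex e^{6U}\le1.009,\qquad
\Ex e^{12U}\le1.14 .
\end{gathered}
\]
\end{lemma}

\begin{proof}
The reflection $\xi\mapsto a_0-\xi$ preserves the class of profiles in
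Definition~\ref{def:ring} and exchanges $X_1$ with $-X_2$. So let $U=\pm X_1$. For
$x\ge0$ we have $1-H(x/d)=H(-x/d)\le e^{-99x}$. In particular
$m=H(|a_0|/(2d))^2\ge1-10^{-8}$. For $x\le|a_0|/2$ we have
$\Prob(X_1\le x)=\varpi(a_0+x)/m$ and $m\le H(-(a_0+x)/d)\le1$. Thus, for such $x$,
\[
\Prob(X_1\le x)\le H(x/d)/m,\qquad\text{and}\qquad
\Prob(X_1\le x)\ge H(x/d)\quad\text{if }x\ge-\tfrac15 .
\]
It follows that $\Prob(\pm U>x)\le1.001e^{-99x}$ for all $x\ge0$, and that
$\Prob(U>x)-\Prob(U<-x)$ has modulus at most $3\cdot10^{-8}$ for $0\le x\le\frac15$.
Integrating this difference over $x>0$ bounds $\Ex U$. The tail bound gives
\[
\Ex|U|^je^{6|U|}\le2.002\int_0^\infty(x^je^{6x})'e^{-99x}\dd x
=\frac{2.002\cdot99\cdot j!}{93^{j+1}}\qquad(j=2,4)
\]
and $\Ex e^{12U}\le1+1.001\cdot\frac{12}{87}$. The remaining bounds follow from
$0\le e^{jU}-1-jU\le\frac12j^2U^2e^{6|U|}$ for $j=2,6$.
\end{proof}

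Multiplying a vorticity by a positive constant only rescales time, in both
Equation~\eqref{eq:euler} and Equation~\eqref{eq:lin}. We may therefore divide
$\varpi$ and $\Phi$ by $m$, and \emph{we do so from now on}. Thus
$\mathrm d\varpi=\alpha_1-\alpha_2$. We use $\xi=\xi_R+\log r$ as the radial variable.
By Equation~\eqref{eq:radial} and an integration by parts,
$(K\ast\Phi)\cdot\nabla=\Omega\partial_\theta$ with
\begin{equation}
\label{eq:Omega}
\Omega(\xi)=\frac12\int\big(1-e^{-2(\xi-\xi')_+}\big)\dd\varpi(\xi').
\end{equation}

\subsection{The Mode Operators}
\label{sec:modes}

On $\Hs=L^2(\alpha_1)\oplus L^2(\alpha_2)=L^2(|\varpi'|\dd\xi)$ define, for
$\ell\ge1$, the bounded operator
\[
M_\ell h(\xi)=\ell\,\Omega(\xi)h(\xi)+\frac12\int e^{-\ell|\xi-\xi'|}h(\xi')\dd\varpi(\xi').
\]
We will see in Section~\ref{sec:response} that the mode $\ell$ of the linearized
equation is $\partial_th=-iM_\ell h$.

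The diagonal blocks $S_1,S_2$ of $M_\ell$ are self-adjoint. Between the two edges the
kernel factors, so the other two blocks have rank one. Precisely, let
$e_1\in L^2(\alpha_1)$ and $e_2\in L^2(\alpha_2)$ be the unit vectors that are
positive multiples of $e^{\ell\xi}$ and $e^{-\ell\xi}$. Then
\begin{equation}
\label{eq:blocks}
\begin{gathered}
M_\ell h=(S_1\oplus S_2)h+\kappa_\ell\big(\ip h{e_1}e_2-\ip h{e_2}e_1\big),\\
\kappa_\ell=\frac12\Big(\iint e^{2\ell(\xi-\xi')}\dd\alpha_1(\xi)\dd\alpha_2(\xi')\Big)^{1/2}
=\frac{e^{\ell a_0}}2\big(\Ex e^{2\ell X_1}\,\Ex e^{-2\ell X_2}\big)^{1/2}.
\end{gathered}
\end{equation}
The number $\kappa_\ell$ decreases with $\ell$, since $\xi<\xi'$ in the double
integral. Put $\gamma=0.075$. By Lemma~\ref{lem:edges}, with
$\frac12(\frac23)^3=0.1481\ldots$ and $\frac12(\frac23)^6=0.0438\ldots$\,,
\begin{equation}
\label{eq:kappa}
0.148\le\kappa_3\le2\gamma,\qquad \kappa_\ell\le\gamma\quad(\ell\ge6).
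\end{equation}
Write $c_j=\ip h{e_j}$, and let $e_+=(e_1-ie_2)/\sqrt2$, a unit vector. Then
\begin{equation}
\label{eq:range}
\Im\ip{M_\ell h}h=2\kappa_\ell\Im(c_1\bar c_2)\le\tfrac12\kappa_\ell|c_1+ic_2|^2
=\kappa_\ell|\ip h{e_+}|^2 .
\end{equation}
Solutions of $\partial_th=-iM_\ell h$ satisfy
$\frac{\mathrm d}{\mathrm dt}\|h\|^2=2\Im\ip{M_\ell h}h$. Hence
\begin{equation}
\label{eq:high}
\|e^{-itM_\ell}\|\le e^{\gamma t}\qquad(\ell\ge6,\ t\ge0).
\end{equation}

\subsection{The Unstable Eigenvalue}

In this subsection $\ell=3$, $M=M_3$ and $\kappa=\kappa_3$. For sharp edges, $M$ would
be a $2\times2$ matrix with diagonal entries $\nu_1=\frac12$ and $\nu_2=\frac13$. We
first measure how far we are from that case.

\begin{lemma}
\label{lem:residual}
$\|(S_1-\nu_1)e_1\|\le0.009$ and $\|(S_2-\nu_2)e_2\|\le0.054$.
\end{lemma}

\begin{proof}
Write $\xi=a_0+x$ on the inner edge and $\xi=x$ on the outer edge. By
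Equation~\eqref{eq:Omega} and the definition of $M$, we have
$(S_j-\nu_j)e_j=\rho_je_j$ with
\[
\rho_1(x)=\Ex G_1(x-X_1),\qquad
\rho_2(x)=\tfrac23(1-Be^{-2x})-3(x-\Ex X_2)-\Ex G_2(x-X_2),
\]
where $B=\frac94e^{2a_0}\Ex e^{2X_1}$ and
\[
\begin{aligned}
G_1(u)&=\tfrac32(1-e^{-2u_+})+\tfrac12(e^{-6u_+}-1),\\
G_2(u)&=\tfrac32(1-e^{-2u_+})+\tfrac12(e^{-6u_-}-1)-3u .
\end{aligned}
\]
These functions are $C^1$, with $G_j(0)=G_j'(0)=0$, and for $u\ne0$ we have
$|G_1''|\le12$ and $|G_2''|\le18$. So $|G_1(u)|\le6u^2$ and $|G_2(u)|\le9u^2$.
Lemma~\ref{lem:edges} gives $|B-1|\le0.0011$, and
$\Ex(x-X_j)^2\le x^2+5\cdot10^{-4}$ for $|x|\le1$. For $x\ge a_0/2$ we have
$e^{-2x}\le1.51$, and hence $|\frac23(1-e^{-2x})-\frac43x|\le3x^2$. Therefore
\[
|\rho_1|\le6x^2+0.003,\qquad |\rho_2|\le\tfrac53|x|+12x^2+0.006 .
\]
Finally, $\|xe_j\|\le0.0223$ and $\|x^2e_j\|\le0.00084$ by Lemma~\ref{lem:edges}.
\end{proof}

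\begin{proposition}
\label{prop:eigen}
The operator $M$ has an eigenvalue $\zeta_*$ with $\Im\zeta_*>\gamma$.
\end{proposition}

\begin{proof}
We take a Schur complement. Write $S_je_j=\tilde\nu_je_j+u_j$ with
$\tilde\nu_j\in\R$ and $u_j\perp e_j$. Let $S_j'$ be the compression of $S_j$ to the
orthogonal complement of $e_j$ in $L^2(\alpha_j)$. It is self-adjoint, so for
$\Im\zeta>0$ we can put
\[
\phi_j=e_j-(S_j'-\zeta)^{-1}u_j,\qquad
p_j(\zeta)=\tilde\nu_j-\ip{(S_j'-\zeta)^{-1}u_j}{u_j}.
\]
Then $\ip{\phi_j}{e_j}=1$ and $(S_j-\zeta)\phi_j=(p_j-\zeta)e_j$. By
Equation~\eqref{eq:blocks},
\[
(M-\zeta)\big(\kappa\phi_1+(p_1-\zeta)\phi_2\big)=\Lambda(\zeta)e_2,\qquad
\Lambda(\zeta)=(\zeta-p_1)(\zeta-p_2)+\kappa^2 .
\]
So it suffices to find a zero of the holomorphic function $\Lambda$ in
$\{\Im\zeta>\gamma\}$.

Let $\eta_j=\|(S_j-\nu_j)e_j\|$ and $\beta_j=|\tilde\nu_j-\nu_j|$, so that
$\|u_j\|^2=\eta_j^2-\beta_j^2$. For $\Im\zeta\ge\gamma$,
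\[
|p_j-\nu_j|\le\beta_j+\frac{\eta_j^2-\beta_j^2}\gamma
\le\min\Big\{\eta_j,\frac\gamma4\Big\}+\frac{\eta_j^2}\gamma .
\]
By Lemma~\ref{lem:residual}, this is at most $0.011$ for $j=1$ and $0.058$ for $j=2$.
On the line $\Im\zeta=\gamma$ we therefore have
\[
\big|(\zeta-p_1)-\overline{(\zeta-p_2)}\big|\le\big|2i\gamma-\tfrac16\big|+0.069
\le0.294<2\kappa .
\]
Any complex numbers $b,b'$ satisfy $4\Re(bb')\ge-|b-\overline{b'}|^2$. Hence
$\Re\Lambda>0$ on this line. Moreover $\Lambda(\zeta)/\zeta^2\to1$ as
$\zeta\to\infty$ in $\{\Im\zeta\ge\gamma\}$. If $\Lambda$ had no zero in this
half-plane, then $\Re(1/\Lambda)$ would be harmonic there, positive on the boundary,
and zero at infinity. It would thus be nonnegative. But $\Re\Lambda(iy)<0$ for large
$y>0$, a contradiction.
\end{proof}

Put $\lambda=-i\zeta_*$ and $\sigma=\Re\lambda=\Im\zeta_*>\gamma$, and let $\phi$ be a
unit eigenvector of $M$ for $\zeta_*$. The bilinear form $[h,h']=\int hh'\dd\varpi$
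is bounded on $\Hs$, and $[Mh,h']=[h,Mh']$.

\begin{proposition}
\label{prop:dominant}
The numbers $[\phi,\phi]$, $[r^3,\phi]$ and $[r^{-3},\phi]$ are nonzero, and
\[
\Big\|e^{-itM}h-e^{\lambda t}\frac{[h,\phi]}{[\phi,\phi]}\phi\Big\|\le Ce^{\gamma t}\|h\|
\qquad(h\in\Hs,\ t\ge0).
\]
\end{proposition}

\begin{proof}
The hyperplane $V=\{h:[h,\phi]=0\}$ is invariant under $M$. It is the orthogonal
complement of the unit vector $\phi^*=(\sgn\varpi')\bar\phi$, and
$\ip{M\phi^*}{\phi^*}=[M\phi^*,\phi]=\zeta_*$. So Equation~\eqref{eq:range} gives
$\kappa|\ip{\phi^*}{e_+}|^2\ge\sigma$. For a unit vector $h\in V$, Bessel's inequality
and Equations~\eqref{eq:range} and~\eqref{eq:kappa} now give
\[
\Im\ip{Mh}h\le\kappa\big(1-|\ip{\phi^*}{e_+}|^2\big)\le\kappa-\sigma<\gamma .
\]
Hence $e^{-itM}$ has norm at most $e^{\gamma t}$ on $V$. In particular
$\phi\notin V$, and the decomposition $\Hs=\C\phi\oplus V$ gives the estimate.

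Suppose that $[r^{-3},\phi]=0$. Then $\int e^{3(\xi-\xi')}\phi(\xi')\dd\varpi(\xi')=0$,
and the eigenvalue equation becomes
\[
(\zeta_*-3\Omega(\xi))\phi(\xi)=-\int_{-\infty}^\xi\sinh(3(\xi-\xi'))\,\phi(\xi')\dd\varpi(\xi').
\]
Since $|\zeta_*-3\Omega|\ge\sigma$, Gronwall's inequality forces $\phi=0$, which is
false. The argument for $[r^3,\phi]$ is the same, with an integral over
$(\xi,\infty)$.
\end{proof}

\subsection{The Response of the Ring}
\label{sec:response}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
On $N$, let $h$ solve $(\partial_t+\Omega\partial_\theta)h=R[w+g]$ with $h(0)=0$, and
define $\tilde w$ by
\[
w=\tilde w-r^{-1}\Phi'(r)\,h .
\]
Since $(K\ast(w+g))\cdot\nabla\Phi=r^{-1}\Phi'R[w+g]$, Equation~\eqref{eq:lin} becomes
$(\partial_t+\Omega\partial_\theta)\tilde w=-\divop F$ with $\tilde w(0)=0$. The flow
$\Theta_t$ of $\Omega\partial_\theta$ preserves area and $N$, and
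$|\nabla\Theta_t|\le C(1+t)$ on $N$. For smooth $\varphi$,
\[
\int\tilde w(t)\varphi=\int_0^t\!\!\int_NF(t')\cdot\nabla(\varphi\circ\Theta_{t-t'})\dd y\dd t' .
\]
Thus $\int\tilde w=0$, and with Lemma~\ref{lem:BS}(b) we get
\begin{equation}
\label{eq:wtilde}
\|K\ast\tilde w(t)\|_2+|P[\tilde w(t)]|\le C\int_0^t(1+t-t')\|F(t')\|_\infty\dd t' .
\end{equation}
Both the right side and its convolution in time with $e^{\sigma t}$ are at most
$C\int_0^te^{\sigma(t-t')}\|F(t')\|_\infty\dd t'$.

The function $h$ is real and symmetric, and $h_0=0$. So it is determined by its modes
$\ell=3,6,9,\dots$\,. By Equation~\eqref{eq:modes}, these satisfy
$\partial_th_\ell=-iM_\ell h_\ell+R[\tilde w+g]_\ell$ in $\Hs$, that is,
\begin{equation}
\label{eq:duhamel}
h_\ell(t)=\int_0^te^{-i(t-t')M_\ell}R[\tilde w(t')+g(t')]_\ell\dd t' .
\end{equation}
By Equation~\eqref{eq:high} and Proposition~\ref{prop:dominant},
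$\|e^{-itM_\ell}\|\le Ce^{\sigma t}$ for all these $\ell$. Parseval's identity,
Minkowski's inequality and Lemma~\ref{lem:BS}(c) give
\[
\|r^{-1}\Phi'h(t)\|_2\le C\Big(\sum_{\ell}\|h_\ell(t)\|_\Hs^2\Big)^{1/2}
\le C\int_0^te^{\sigma(t-t')}\big(\|K\ast\tilde w(t')\|_2+J[g(t')]\big)\dd t' .
\]
The function $r^{-1}\Phi'h$ has mean zero and is supported in $N$. By
Lemma~\ref{lem:BS}(b) and Poincar\'e's inequality, the $L^2$ norm of its velocity is
at most $C\|r^{-1}\Phi'h\|_2$. Together with Equation~\eqref{eq:wtilde}, this proves
Equation~\eqref{eq:lin-upper}.

Finally, $P[w]=P[\tilde w]-2\pi[h_3,r^3]$, and
$R[g]_3=\frac i{4\pi}r^{-3}P[g]$ on $N$ by Equation~\eqref{eq:modes}. Insert
Equation~\eqref{eq:duhamel} with $\ell=3$. Bound the terms containing $\tilde w$ by
Equation~\eqref{eq:wtilde}, and apply Proposition~\ref{prop:dominant} to
$e^{-i(t-t')M}r^{-3}$. This gives Equation~\eqref{eq:lin-moment} with
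\[
c_*=-\frac i2\,\frac{[r^{-3},\phi]\,[r^3,\phi]}{[\phi,\phi]}\ne0 .\qedhere
\]
\end{proof}

\section{The Nonlinear Construction}

\subsection{The Approximate Solutions}

After a rescaling of time we may take $A_1=1$. Put
\[
\epsilon=1-\frac1\mu,\qquad \vartheta=\frac\sigma{2|\lambda|},\qquad
T_k=\frac7\sigma\sum_{j\ge k}\frac{\log(1/s_j)}{A_j},\qquad \Tbar=T_1\ge1 .
\]
The parameters are chosen in the following order. First $\mu\in(1,\frac{17}{16}]$ is
fixed close to $1$, depending only on $\Phi$. We require that
$\sigma/\mu\ge(\sigma+\gamma)/2$, and one further condition appears at the end of the
proof of Proposition~\ref{prop:relay}. Then $\sbar$ is taken small, depending on
$\mu$. Constants $C$ never depend on $\mu$, $\sbar$, $n$, $k$ or $t$. We write $o(1)$
for a quantity that tends to $0$ as $\sbar\to0$ with $\mu$ fixed, uniformly in $n$,
$k$ and $t$. By Equation~\eqref{eq:datum}, $T_k\to0$ as $k\to\infty$, and
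\begin{equation}
\label{eq:scales}
s_kA_{k+1}^2\le\sbar,\qquad A_{k+1}r_{k+1}\le\tfrac12A_kr_k,\qquad
\sbar^{1/2}\,\Tbar=o(1).
\end{equation}

Let $\Psi=\Phi\cos3\theta$, so that $P[\Psi]>0$. For $n\ge1$, let
$\omega=\omega^{(n)}$ be the smooth solution with datum
\[
f^{(n)}=\sum_{k=1}^nA_k\Phi(\cdot/r_k)+s_n\Psi(\cdot/r_{n+1}).
\]
Write $\omega=\omega_1+\dots+\omega_{n+1}$, where $\omega_j$ is the $j$th term of the
datum transported by the flow. Each $\omega_j$ is symmetric. By conservation of its
norms and Lemma~\ref{lem:BS}(a), at all times
\begin{equation}
\label{eq:crude}
\|\omega_j\|_1\le CA_jr_j^2,\qquad \|K\ast\omega_j\|_\infty\le CA_jr_j .
\end{equation}

For $1\le k\le n$, the perturbation of ring $k$, the vorticity inside it, and the
velocity of the rings outside it are, in the units of ring $k$,
\[
\begin{gathered}
w_k(t,y)=\frac{\omega_k(t,r_ky)}{A_k}-\Phi(y),\qquad
g_k(t,y)=\sum_{j>k}\frac{\omega_j(t,r_ky)}{A_k},\\
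b_k(t,y)=\sum_{j<k}\frac{(K\ast\omega_j)(t,r_ky)}{A_kr_k}.
\end{gathered}
\]
In this section, subscripts label rings and not angular modes. Put
$U_k=K\ast(w_k+g_k)+b_k$, so that $v(t,r_ky)=A_kr_k(K\ast\Phi+U_k)(t,y)$. Then
$\int w_k=0$, and in the time variable $A_kt$ the function $w_k$ solves
Equation~\eqref{eq:lin} with
\[
g=g_k,\qquad F=F_k:=\Phi b_k+w_kU_k .
\]
We measure the deformation of the rings by
\[
E_k(t)=A_k\int_0^t\sup_{y\in N}\Big|U_k(t',y)\cdot\frac y{|y|}\Big|\dd t',\qquad
D_k=\max_{j\le k}E_j .
\]
Let $t_k$ be the largest $t\le\Tbar$ with $D_k(t)\le a/4$. Clearly
$t_n\le\dots\le t_1$.

\begin{lemma}
\label{lem:geometry}
For $1\le k\le n$ and $t\le t_k$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w_k$ is supported in $N$, and $\|w_k\|_\infty+\|K\ast w_k\|_\infty\le CE_k$.
\item $\sum_{j\le k}|K\ast\omega_j(x)|\le CA_kD_k|x|^2/r_k$ for $|x|\le ar_k/4$.
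\item On the disk $\{|x|\le s_k^{1/2}r_k\}$ we have $|v|\le CA_{k+1}r_{k+1}$, and
every $\omega_j$ with $j>k$ is supported in this disk. Moreover
$\supp g_k\subset B_{a/4}$ and $\|g_k\|_1\le Cs_k^2$.
\item $A_k|b_k|\le C\sbar D_k$ and $A_k|K\ast g_k|\le C\sbar$ on $N$, and
$A_k\|F_k\|_\infty\le C(\sbar D_k+A_kD_k^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The field $K\ast\Phi$ has no radial component. Consider a particle that lies in
$\{a\le|y|\le1\}$ at some moment of $[0,t]$. Since $E_k(t)\le a/4$, it stays in $N$
throughout $[0,t]$, and its distance from the origin varies by at most $E_k(t)$. Now
$w_k(t,y)=\Phi(y_0)-\Phi(y)$, where $y_0$ is the initial position of the particle at
$y$, and $\Phi$ is radial and Lipschitz. The bound on the velocity follows from
Lemma~\ref{lem:BS}(a).

(b) Let $j\le k$. Since $K\ast\Phi=0$ on $B_a$, we have
$K\ast\omega_j(x)=A_jr_j(K\ast w_j)(x/r_j)$. By (a) and Lemma~\ref{lem:BS}(c), this
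has modulus at most $CA_jE_j|x|^2/r_j$. Sum over $j$.

(c) The bound on $v$ follows from (b) for the terms $j\le k$ and from
Equation~\eqref{eq:crude} for the terms $j>k$. So a particle that starts in
$\{|x|\le r_{k+1}\}$ satisfies, for as long as it is in the disk,
\[
|x|\le r_{k+1}(1+CA_{k+1}\Tbar)\le C\sbar^{1/2}\,\Tbar\,s_k^{1/2}r_k=o(1)\,s_k^{1/2}r_k,
\]
by Equation~\eqref{eq:scales}. Hence it does not leave the disk. The $L^1$ bound
follows from Equation~\eqref{eq:crude}.

(d) We have $b_1=0$. For $k\ge2$, part (b) for $k-1$ gives
$A_k|b_k|\le CA_{k-1}s_{k-1}D_{k-1}$ on $N$. Part (c) gives $|K\ast g_k|\le Cs_k^2$ on
$N$. Now use Equation~\eqref{eq:scales} and (a).
\end{proof}

So Theorem~\ref{thm:linear} applies to ring $k$ up to the time $t_k$. Put
$P_k(t)=P[g_k(t)]$ and $J_k(t)=J[g_k(t)]$ for $t\le t_k$, and put $P_k=J_k=0$ for
$t>t_k$. Define
\[
z_k=A_k\int_0^\infty e^{-\lambda A_kt}P_k\dd t,\qquad
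Z_k=A_k\int_0^\infty e^{-\sigma A_kt}J_k\dd t .
\]
By Lemma~\ref{lem:geometry}(c),
\begin{equation}
\label{eq:small}
|P_k|\le J_k\le Cs_k^2\le\sbar,\qquad |z_k|\le Z_k\le\sbar/\sigma .
\end{equation}

Let $2\le k\le n$ and $t\le t_k$. Then
$g_{k-1}=\mu(\Phi+w_k+g_k)(\cdot/s_{k-1})$. The radial function $\Phi$ contributes to
neither $P$ nor $J$. For $y\in N$ and $|x|\ge a/(2s_{k-1})$ we have
$|(1-y^3/x^3)^{-1}-1|\le Cs_{k-1}^3$. A change of variables therefore gives
\begin{equation}
\label{eq:recursion}
\begin{aligned}
P_{k-1}&=\mu s_{k-1}^5\big(P[w_k]+P_k\big),\\
J_{k-1}&\le\mu s_{k-1}^5\big(|P[w_k]|+Cs_{k-1}^3E_k+J_k\big).
\end{aligned}
\end{equation}

\subsection{An Upper Bound for the Deformation}

The number $Z_k$ controls ring $k$ together with all the rings outside it.

\begin{lemma}
\label{lem:upper}
There is $\delta_0\in(0,1)$, depending only on $\Phi$, with the following property.
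Suppose that $Z_k\ge e^{-\sigma A_k\Tbar}$, and define $t_*$ by
$Z_ke^{\sigma A_kt_*}=\delta_0$. Then $0<t_*\le t_k$, and
\[
D_k(t)\le Ce^{\sigma A_k(t-t_*)}\qquad(0\le t\le t_*).
\]
\end{lemma}

\begin{proof}
Let $t\le t_k$, and put $Q=A_kJ_k+\sbar D_k+A_kD_k^2$. For $2\le j\le k$,
Equations~\eqref{eq:recursion} and~\eqref{eq:scales} give
\[
A_{j-1}J_{j-1}\le s_{j-1}^5(CA_jE_j+A_jJ_j)\le\tfrac12(\sbar D_k+A_jJ_j).
\]
By downward induction, $A_jJ_j\le\sbar D_k+A_kJ_k\le Q$ for all $j\le k$. By
Lemma~\ref{lem:geometry}(d), also $A_j\|F_j\|_\infty+A_j\sup_N|b_j|\le CQ$. Hence
Equation~\eqref{eq:lin-upper} gives
\[
\|K\ast w_j(t)\|_2\le C\int_0^te^{\sigma A_j(t-t')}Q(t')\dd t' .
\]
In the definition of $E_j$, estimate $K\ast g_j$ by Lemma~\ref{lem:BS}(c), and
$K\ast w_j$ by Lemma~\ref{lem:BS}(b) with a small fixed $\delta$. Since
$\|w_j\|_\infty\le CE_j$, we obtain
\[
E_j'\le\tfrac12\sigma A_jE_j+CA_j\|K\ast w_j\|_2+CQ .
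\]
We integrate this, using that the convolution of $A_je^{\sigma A_jt/2}$ with
$e^{\sigma A_jt}$ on $[0,t]$ is at most $\frac2\sigma e^{\sigma A_jt}$. As
$A_j\le A_k$, the maximum over $j\le k$ satisfies
\begin{equation}
\label{eq:volterra}
D_k(t)\le C_1\int_0^te^{\sigma A_k(t-t')}\big(A_kJ_k+\sbar D_k+A_kD_k^2\big)(t')\dd t',
\end{equation}
where $C_1$ depends only on $\Phi$.

Choose $\delta_0\in(0,1)$ with $16C_1^2\delta_0\le\sigma$ and $2C_1\delta_0<a/4$. By
Equation~\eqref{eq:small} and the hypothesis, $0<t_*<\Tbar$. Put
$Y(t)=Z_ke^{\sigma A_kt}=\delta_0e^{\sigma A_k(t-t_*)}$. If $t\le\min\{t_*,t_k\}$ and
$D_k\le2C_1Y$ on $[0,t]$, then Equation~\eqref{eq:volterra} gives
\[
D_k(t)\le C_1Y(t)\big(1+2C_1\sbar\Tbar+4C_1^2\delta_0/\sigma\big)\le\tfrac32C_1Y(t).
\]
By continuity, $D_k\le2C_1Y<a/4$ on all of $[0,\min\{t_*,t_k\}]$. The definition of
$t_k$ then rules out $t_k<t_*$.
\end{proof}

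\subsection{The Relay}

\begin{proposition}
\label{prop:relay}
For all $1\le k\le n$,
\begin{equation}
\label{eq:induction}
|z_k|\ge\vartheta Z_k,\qquad Z_k\ge e^{-\sigma A_kT_k}.
\end{equation}
\end{proposition}

\begin{proof}
We begin with $k=n$. For $t\le t_n$, Lemmas~\ref{lem:BS}(a)
and~\ref{lem:geometry}(b) give
$|v|\le Cs_nr_{n+1}+CA_ns_nr_{n+1}\le C\sbar r_{n+1}$ on $B_{2r_{n+1}}$. So the
particles of $\omega_{n+1}$ move a distance of at most
$C\sbar\Tbar r_{n+1}=o(1)r_{n+1}$. Hence, on $[0,t_n]$, both $P_n$ and $J_n$ equal
$(1+o(1))p$, where $p=s_n^6A_n^{-1}P[\Psi]>0$. Therefore
\[
Z_n=(1+o(1))\,p\,\frac{1-e^{-\sigma A_nt_n}}\sigma,\qquad
|z_n|\ge p\,\frac{|1-e^{-\lambda A_nt_n}|}{|\lambda|}-o(1)Z_n\ge(2\vartheta-o(1))Z_n .
\]
By Lemma~\ref{lem:geometry}(a) and (d), $E_j'\le CA_n$ on $[0,t_n]$ for all $j\le n$.
So $A_nt_n\ge1/C$, and $Z_n\ge s_n^6/(CA_n)\ge s_n^7\ge e^{-\sigma A_nT_n}$.

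Now assume Equation~\eqref{eq:induction} for some $k\ge2$. Let $t_*$ be as in
Lemma~\ref{lem:upper}. We regard all functions of time as functions of $\tau=A_kt$,
and we put
\[
s=s_{k-1},\qquad L=A_kt_*,\qquad W=e^{-\sigma L/\mu},\qquad
\Pi(\tau)=c_*z_ke^{\lambda\tau}\mathbf 1_{[0,L]}(\tau).
\]
In this notation $Z_k=\delta_0e^{-\sigma L}$ and
$z_k=\int_0^\infty e^{-\lambda\tau}P_k\dd\tau$, while
\[
z_{k-1}=\frac1\mu\int_0^\infty e^{-\lambda\tau/\mu}P_{k-1}\dd\tau,\qquad
Z_{k-1}=\frac1\mu\int_0^\infty e^{-\sigma\tau/\mu}J_{k-1}\dd\tau .
\]
We claim that there is a function $\Err\ge0$ with
\begin{equation}
\label{eq:claim}
\Big|\frac{P_{k-1}}{\mu s^5}-\Pi\Big|\le\Err,\qquad
\frac{J_{k-1}}{\mu s^5}\le|\Pi|+\Err,\qquad
\int_0^\infty e^{-\sigma\tau/\mu}\Err\dd\tau\le CW .
\end{equation}

Consider first $\tau>L$. At the time $t_*\le t_k$, every $\omega_j$ with $j\ge k$ is
supported in $\{|x|\le2r_k\}$. By Lemma~\ref{lem:geometry}(c) for $k-1$, its particles
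have speed at most $CA_kr_k$ up to the time $t_{k-1}$. Until then, $g_{k-1}$ is
therefore supported in $\{|y|\le Cs(1+\tau-L)\}\cap B_{a/4}$, and
$\|g_{k-1}\|_1\le Cs^2$. Hence $|P_{k-1}|\le J_{k-1}\le Cs^5(1+\tau-L)^3$ for all
$\tau>L$. We take $\Err=C(1+\tau-L)^3$ there, which contributes at most $CW$ to the
integral.

Next let $\tau\le L$. Lemmas~\ref{lem:geometry}(d) and~\ref{lem:upper}, with
$\tau\le A_k\Tbar$, give
\[
s^3E_k(\tau)+\int_0^\tau e^{\sigma(\tau-\tau')}\|F_k(\tau')\|_\infty\dd\tau'
\le C\Err_1(\tau),\qquad
\Err_1(\tau)=e^{2\sigma(\tau-L)}+\sbar\Tbar e^{\sigma(\tau-L)} .
\]
Apply Equation~\eqref{eq:lin-moment} to $w_k$, extend the integral on its left side
to $(0,\infty)$, and insert the result in Equation~\eqref{eq:recursion}. This gives
the first two bounds in Equation~\eqref{eq:claim} with $\Err=C(\Err_1+\Err_2)$, where
\[
\Err_2(\tau)=J_k(\tau)+\int_0^\tau e^{\gamma(\tau-\tau')}J_k(\tau')\dd\tau'
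+\int_\tau^\infty e^{\sigma(\tau-\tau')}J_k(\tau')\dd\tau' .
\]
Since $\sigma-\sigma/\mu=\epsilon\sigma$ and $\sigma/\mu-\gamma\ge(\sigma-\gamma)/2$,
direct integration and Fubini's theorem give
\[
\int_0^Le^{-\sigma\tau/\mu}\Err_1\dd\tau\le C\Big(1+\frac{\sbar\Tbar}\epsilon\Big)W,\qquad
\int_0^Le^{-\sigma\tau/\mu}\Err_2\dd\tau\le\frac C\epsilon\int_0^\infty e^{-\sigma\tau/\mu}J_k\dd\tau .
\]
Split the last integral at $\tau_1=L-\sigma^{-1}\log(1/\sbar)$. For $\tau\le\tau_1$ (a
range that may be empty) use the definition of $Z_k$, and for $\tau>\tau_1$ use
$J_k\le\sbar$. Then
\[
\int_0^\infty e^{-\sigma\tau/\mu}J_k\dd\tau
\le e^{\epsilon\sigma\tau_1}Z_k+C\sbar e^{-\sigma\tau_1/\mu}\le C\sbar^{\,\epsilon}W .
\]
As $\sbar\Tbar/\epsilon$ and $\sbar^{\,\epsilon}/\epsilon$ are $o(1)$, this proves
Equation~\eqref{eq:claim}, with a constant that does not depend on $\mu$.

It remains to compute the main term. We have
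\[
\begin{gathered}
I:=\int_0^\infty e^{-\sigma\tau/\mu}|\Pi|\dd\tau
=|c_*z_k|\,\frac{e^{\epsilon\sigma L}-1}{\epsilon\sigma},\\
\Big|\int_0^\infty e^{-\lambda\tau/\mu}\Pi\dd\tau\Big|
=|c_*z_k|\,\frac{|e^{\epsilon\lambda L}-1|}{\epsilon|\lambda|}\ge2\vartheta I .
\end{gathered}
\]
By Equation~\eqref{eq:small}, $e^{-\sigma L}\le C\sbar$, so $e^{\epsilon\sigma L}\ge2$
for small $\sbar$. By the induction hypothesis,
$|z_k|\ge\vartheta\delta_0e^{-\sigma L}$. With Equation~\eqref{eq:claim} we conclude
that
\[
I\ge\frac W{C\epsilon},\qquad s^{-5}|z_{k-1}|\ge2\vartheta I-CW,\qquad
s^{-5}Z_{k-1}\le I+CW .
\]
These constants depend only on $\Phi$. So if $\epsilon$ is small enough, depending
only on $\Phi$, then $|z_{k-1}|\ge\vartheta Z_{k-1}$ and $|z_{k-1}|\ge s^5W$. Since
$W\ge Z_k^{1/\mu}\ge e^{-\sigma A_{k-1}T_k}$, we also get
\[
Z_{k-1}\ge|z_{k-1}|\ge s^7e^{-\sigma A_{k-1}T_k}=e^{-\sigma A_{k-1}T_{k-1}} .\qedhere
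\]
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The datum $f$ is radial and nonnegative, and it is unbounded because $A_k\to\infty$.
For $1\le p<\infty$, the series $\sum_kA_kr_k^{2/p}$ converges by the ratio test. Hence
$f\in L^p$ and $f^{(n)}\to f$ in $L^p$. By Equation~\eqref{eq:radial},
$(K\ast f)\cdot\nabla$ is a radial multiple of $\partial_\theta$. Since $\Upsilon(f)$
is radial, integration in $\theta$ shows that $\omega(t)=f$ satisfies
Equation~\eqref{eq:renorm}. Proposition~\ref{prop:compact} provides a solution
$\omega_\infty$ with the properties in (ii). We show that it is not the stationary
one.

Fix $k$ and let $n\ge k$. By Proposition~\ref{prop:relay} and
Equation~\eqref{eq:small},
\[
\vartheta e^{-\sigma A_kT_k}\le|z_k|
\le\frac1\sigma\sup_{t\le T_k}|P_k(t)|+\frac{\sbar}\sigma e^{-\sigma A_kT_k},
\]
and we may assume $\sbar\le\vartheta\sigma/2$. Let
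$\varphi_k(x)=\bar x^3\mathbf 1_{B_{ar_k/4}}(x)$. By Lemma~\ref{lem:geometry}(a) and
(c), $A_kr_k^5P_k(t)=\int\omega^{(n)}(t)\varphi_k$ for $t\le t_k$, and $P_k=0$
afterwards. Therefore
\[
\sup_{t\le T_k}\Big|\int\omega^{(n)}(t)\varphi_k\Big|
\ge\tfrac12\vartheta\sigma A_kr_k^5e^{-\sigma A_kT_k}>0 .
\]
The right side does not depend on $n$, so the same bound holds for $\omega_\infty$, by
Proposition~\ref{prop:compact}. Since $\int f\varphi_k=0$, we have
$\omega_\infty(t)\ne f$ for some $t\le T_k$. Now $T_k\to0$, and $\omega_\infty$ is
continuous in $L^1$. So for every $T>0$ the two solutions differ on a nonempty open
subset of $(0,T)$, and they are distinct elements of $X_q(T)$ for every
$q\in(4/3,\infty)$.
\end{proof}

\end{document}
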